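\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\let\epsilon\varepsilon
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{On integrability of Weingarten surfaces:\\
the symmetry classification and a class of Tzitzeica type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all analytic Weingarten relations whose Gauss equation has a local
higher symmetry, with no bound on its order. The answer consists of the family
obtained by Baran and Marvan and exactly one more class, which has two real forms,
$$
16(\rho-\sigma)^3=\pm27\,\sigma(\rho\sigma\pm1)^2,
$$
$\rho,\sigma$ being the principal radii of curvature. The extra class has an
$\mathfrak{sl}(3)$-valued zero curvature representation with a nonremovable
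parameter and is linked to the Tzitzeica equation by a reciprocal
transformation. Every class on the list is shown to have local symmetries and
conservation laws of arbitrarily high order.
\end{abstract}

\section{Introduction}

The purpose of this paper is to finish, within the symmetry approach, the
classification of integrable Weingarten surfaces.

A class of surfaces is called integrable when its Gauss--Mainardi--Codazzi
equations are. Two tests are in common use. One asks for a zero curvature
representation containing a parameter that no gauge transformation
removes~\cite{R-S}. The other asks for higher symmetries or conservation
laws~\cite{Z-Sh,M-So}. In either case a direct search has to fix the order of
the derivatives in advance, and in the first case also the Lie algebra.
A list obtained in this way says nothing about what lies beyond these bounds.

Here we dispense with the bounds. The leading coefficient of a higher symmetry
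satisfies a linear first-order equation along a characteristic. We show that
if this equation has a nonzero solution of any order, then it has one of order
at most two. What remains is a small system of ordinary differential equations.
No step relies on machine computation.

\section{Weingarten surfaces}

A Weingarten surface is one whose principal radii of curvature $\rho,\sigma$
are functionally related. Wu~\cite{Wu} and Finkel~\cite{Fin} conjectured that
only the linear relations between the Gauss and the mean curvature give
integrable classes. Baran and Marvan~\cite{BM1} refuted this with the relation
$\rho-\sigma=\mathrm{const}$. They equipped the corresponding \emph{constant
astigmatism equation} $z_{yy}+(1/z)_{xx}+2=0$ with a spectral parameter, a
third-order symmetry and a transformation to the sine-Gordon equation.
Pavlov and Zykov~\cite{P-Z} later found its bi-Hamiltonian structure, from
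which they inferred a hierarchy of commuting flows, and Hlav\'a\v c and
Marvan~\cite{H-M} found a transformation that generates solutions.

The most extensive classification known to us is the sequel~\cite{BM2}; see
also~\cite[\S1]{Mar}. It gives the three-parameter family of relations
$\rho(\sigma)$ that satisfy
\begin{equation}\label{BM}
\dddot\rho=\frac{3\ddot\rho^2}{2\dot\rho}
-\frac{\dot\rho-1}{\rho-\sigma}\,\ddot\rho
+\frac{2\dot\rho(\dot\rho^2-1)}{(\rho-\sigma)^2},
\end{equation}
the dot meaning $d/d\sigma$. All of them admit a spectral parameter.
Completeness was established by computer algebra for
$\mathfrak{sl}(2)$-valued representations that deform the Gauss--Weingarten
system and whose normal form contains at most first derivatives.

It turns out that the family~\eqref{BM} does not exhaust the integrable classes.
The relation
\begin{equation}\label{new}
\rho=\frac{3t+\epsilon t^3}{2},\qquad
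\sigma=\frac{2\epsilon t^3}{1+3\epsilon t^2},\qquad \epsilon=\pm1,
\end{equation}
or, with $t$ eliminated,
$16(\rho-\sigma)^3=27\epsilon\sigma(\rho\sigma+\epsilon)^2$, violates~\eqref{BM}
and passes both tests. We call it the \emph{Enneper class}, because for
$\epsilon=1$ one of the evolutes is isometric to Enneper's minimal surface.
Our main result says that the symmetry test admits nothing else.

\begin{proposition}\label{main}
For a real-analytic Weingarten relation with $\rho\ne\sigma$ and
$d\rho\,d\sigma\ne0$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] The Gauss equation~\eqref{G} has a local symmetry of order at
least two.
\item[\rm(ii)] It has a local conservation law whose generating function is of
order at least one.
\item[\rm(iii)] It has local symmetries and local conservation laws with
generating functions of arbitrarily high order.
\item[\rm(iv)] The relation either satisfies~\eqref{BM} or reduces
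to~\eqref{new} by scaling, passing to a parallel surface and, possibly,
interchanging $\rho$ with $\sigma$.
\end{itemize}
\end{proposition}

The assumptions leave out spheres, tubes and developable surfaces, for which
the Gauss equation degenerates. Necessity of (iv) is proved in
Sections~\ref{crit} and~\ref{res}, sufficiency in Sections~\ref{tz}
and~\ref{hier}. The spectral parameter for the Enneper class is given in
Proposition~\ref{zcr}.

The appearance of the Tzitzeica equation has a classical precedent. By
Weingarten's theorem, to find the surfaces with a given relation is to bend a
surface of revolution. Tzitzeica~\cite{Tz} came to his surfaces, now called
affine spheres, through another bending problem, that of certain tetrahedral
surfaces, and Jonas~\cite{Jon} developed this connection. We have not found
the relation~\eqref{new} in the literature, although we cannot rule out that
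Enneper's metric occurs as a limiting case in work of that period.

\section{Preliminaries}\label{prel}

In curvature coordinates $x,y$, write the first and the third fundamental form as
$$
\mathrm I=\rho^2a^2\,dx^2+\sigma^2b^2\,dy^2,\qquad
\mathrm{III}=a^2\,dx^2+b^2\,dy^2 .
$$
Let $\rho,\sigma$ be functions of a parameter $w$, and let the prime denote
$d/dw$. After a relabelling of the curvature lines, the Mainardi--Codazzi
equations are solved by functions $a(w),b(w)$ such that~\cite{Fin,BM2}
\begin{equation}\label{MC}
\frac{a'}a=\frac{\rho'}{\sigma-\rho},\qquad
\frac{b'}b=\frac{\sigma'}{\rho-\sigma},\qquad\text{whence}\quad
ab(\rho-\sigma)=\mathrm{const}.
\end{equation}
The Gauss equation $(b_x/a)_x+(a_y/b)_y+ab=0$ says that $\mathrm{III}$ has
curvature~$1$.

We work locally and at generic points. All functions are analytic and are
extended to complex values of their arguments, so that the hyperbolic case
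$d\rho\,d\sigma>0$ and the elliptic case $d\rho\,d\sigma<0$ can be treated
together. Nothing is lost, since the real and imaginary parts of a complex
symmetry or conservation law of a real equation are again such.

Normalize $w$ by $dw^2=d\rho\,d\sigma/(\rho-\sigma)^2$; thus $w$ is real or
purely imaginary. Then $a'b'=-ab$, and there is a function $c(w)$ with
\begin{equation}\label{ab}
a'=cb,\qquad b'=-a/c .
\end{equation}
Put
$$
h=ab,\qquad k=\frac{c'}{2c},\qquad N=cb^2+\frac{a^2}{c}.
$$
The Gauss equation becomes
\begin{equation}\label{G}
E:=(cw_y)_y-(w_x/c)_x+h=0 .
\end{equation}
From~\eqref{ab} we get $h'=cb^2-a^2/c$ and
\begin{equation}\label{W}
h''+4h=2kN,\qquad N'=2kh',\qquad N^2=h'^2+4h^2 .
\end{equation}

In these terms, \emph{equation~\eqref{BM} means that $k/h$ is constant}. Indeed,
with $\Delta=\rho-\sigma$ we have $c^2=\dot\rho a^2/b^2$, hence
$2k\,dw=[\ddot\rho/(2\dot\rho)-(\dot\rho+1)/\Delta]\,d\sigma$. As
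$dw=\pm\dot\rho^{1/2}d\sigma/\Delta$ and $h\Delta$ is constant, $k/h$ is a nonzero
constant multiple of
$$
J=\Delta\,\dot\rho^{-3/2}\,[\Delta\ddot\rho-2\dot\rho(\dot\rho+1)],
$$
and $\dot J$ equals $\Delta^2\dot\rho^{-3/2}$ times the difference of the two
sides of~\eqref{BM}.

A \emph{local function} depends on $x,y,w$ and finitely many derivatives of $w$,
taken modulo~\eqref{G} and its differential consequences. The linearization of
$E$ and its adjoint are
$$
\ell\varphi=(c\varphi)_{yy}-(\varphi/c)_{xx}+h'\varphi,\qquad
\ell^*\psi=c\psi_{yy}-\psi_{xx}/c+h'\psi .
$$
A \emph{symmetry} is a local solution of $\ell\varphi=0$. A \emph{conservation
law} is a form $\varrho\,dx+\varsigma\,dy$ with local coefficients, closed on
solutions. Its \emph{generating function} $\psi$ is defined by
$D_y\varrho-D_x\varsigma=\psi E$, modulo divergences of currents that vanish on
solutions, and satisfies $\ell^*\psi=0$~\cite{Olv}.

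The characteristic total derivatives and the dual forms are
$$
X,Y=c^{-1/2}D_x\pm c^{1/2}D_y,\qquad
\omega_\pm=\tfrac12(c^{1/2}dx\pm c^{-1/2}dy).
$$
Let $p=Xw$ and $q=Yw$. Then
\begin{equation}\label{XY}
[X,Y]=k(qY-pX),\qquad c^{-1}D_x^2-cD_y^2=YX+kqY,
\end{equation}
and~\eqref{G} is equivalent to either of the equations
\begin{equation}\label{pq}
Yp=h+kp^2,\qquad Xq=h+kq^2 .
\end{equation}
The \emph{reflection} $y\to-y$ interchanges $X,p$ with $Y,q$.

Set $p_m=X^mp$ and $q_m=Y^mq$. By~\eqref{XY},
$Yp_{m+1}=X(Yp_m)+kp\,p_{m+1}-kq\,Yp_m$. This gives
\begin{align}
Yp_1&=3kp\,p_1+h'p+k'p^3-kq(h+kp^2),\label{Yp1}\\
Yp_2&=4kp\,p_2+3kp_1^2+e_2p_1+r_2,\label{Yp2}\\
Yp_m&=(m+2)kp\,p_m+\Bigl[\tbinom{m+2}2kp_1+e_m\Bigr]p_{m-1}+r_m,
\qquad m\ge3,\label{Ypm}
\end{align}
by induction, where $e_m=e_m(w,p,q)$ and $r_m=r_m(w,q,p,\dots,p_{m-2})$.
In particular, $Y$ does not raise the order of $p_m$. Since
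$X=2c^{-1/2}D_x-Y$, we obtain
\begin{equation}\label{top}
p_m,\,q_m=(2c^{-1/2})^m\bigl(c^{-1/2}D_x^mw_x\pm c^{1/2}D_x^mw_y\bigr)
+\text{lower order terms}.
\end{equation}
Therefore $x,y,w,p_m,q_m$ $(m\ge0)$ are coordinates on the infinitely prolonged
equation, $p_m$ and $q_m$ being of order $m+1$.

\section{Characteristic criteria}\label{crit}

This section contains the argument that removes the bound on the order. Only
its outcome, system~\eqref{HK}, is needed to find the new class.

Write $\partial_m=\partial/\partial p_m$. The \emph{height} of a local function
is the least $m\ge0$ such that the function is free of $p_{m+1},p_{m+2},\dots$.
If $f$ has height at most $m$, then by \eqref{Yp1}--\eqref{Ypm} and their
reflections
\begin{equation}\label{comm}
\partial_{m+1}Xf=\partial_mf,\qquad
\partial_mYf=Y\partial_mf+(m+2)kp\,\partial_mf,
\end{equation}
the latter formula being used for $m\ge1$ only. Moreover, $Yf$ has height at
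most~$m$.

For a constant $r$, let $\F_r$ be the set of local functions, defined on any
open set, that satisfy
$$
Yf=r\,kp\,f .
$$
They are free of all $q_i$, for if $q_i$ were the highest one present, then
$q_{i+1}$ would occur on the left-hand side only. Powers of a nonzero element
of $\F_r$, $r\ne0$, provide nonzero elements of all the other $\F_s$.
By~\eqref{XY}, $f\in\F_1$ if and only if $f\omega_+$ is a conservation law.

The first step is the usual inspection of the leading coefficient,
cf.~\cite{Zh,Z-So}.

\begin{proposition}\label{lead}
Each of the statements {\rm(i)}, {\rm(ii)} implies that $\F_1$ has a nonzero
element.
\end{proposition}

\begin{proof}
By~\eqref{XY}, the equations $\ell\varphi=0$ and $\ell^*\psi=0$ read
$$
YX\varphi-2kpX\varphi-kqY\varphi+e\varphi=0,\qquad
YX\psi+kqY\psi-h'\psi=0,
$$
where $e=(1/c)_{xx}-c_{yy}-h'$ has height at most one. After a reflection, if
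necessary, $\varphi$ has height $n\ge1$. Applying $\partial_{n+1}$ and
using~\eqref{comm}, we get $0\ne\partial_n\varphi\in\F_{-n-1}$. Likewise we may
assume that $\psi$ has height $n\ge0$ with $\partial_n\psi\ne0$, and then
$\partial_n\psi\in\F_{-n-3}$.
\end{proof}

The second step lowers the order. The normal form~\eqref{F} and the examination
of its next-to-leading terms are devices from the classical theory of Darboux
integrability, see~\cite{Gos,Z-So}.

\begin{proposition}\label{reduce}
Assume that $k/h$ is not constant. Then $\F_1$ has a nonzero element if and
only if there are functions $H(w),K(w)$ such that
\begin{equation}\label{HK}
K'=k^2,\qquad k'=kK,\qquad H'=kh,\qquad h'=3kH-2Kh .
\end{equation}
In that case $F=p_1+H+Kp^2$ belongs to $\F_3$.
\end{proposition}

\begin{proof}
By assumption, $h$ and $k$ are linearly independent over the constants.
Suppose that $\F_1$ has nonzero elements and let $m$ be the least of their heights.
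Then
\begin{equation}\label{min}
\text{every element of $\F_r$, $r\ne0$, of height less than $m$ is zero.}
\end{equation}

\emph{The case $m=0$ is impossible.} Let $f(x,y,w,p)\in\F_1$. The coefficient of
$q$ in $Yf=kpf$ gives $f_w=0$. Hence $f$ is annihilated by all the operators
$$
Z_w=c^{-1/2}\partial_x-c^{1/2}\partial_y+h\,\partial_p+k\,(p^2\partial_p-p),
$$
in which $w$ is now a parameter. Since
$$
[Z_{w_1},Z_{w_2}]=\bigl(h(w_1)k(w_2)-h(w_2)k(w_1)\bigr)(2p\,\partial_p-1),
$$
we have $f=g(x,y)\,p^{1/2}$. The coefficient of $p^{-1/2}$ in $Z_wf$ is $hg/2$,
so that $f=0$.

\emph{Normal form for $m\ge1$.} Take $F\in\F_{m+2}$ of height $m$. By~\eqref{comm},
the nonzero function $I=\partial_mF$ satisfies $YI=0$. Suppose that
$\partial_mI\ne0$. Then a level set of $I$ through a generic point can be solved
for $p_m$, and $Y$ is tangent to it. Substituting for $p_m$ in $F$, we obtain a
nonzero element of $\F_{m+2}$ of smaller height, contrary to~\eqref{min}.
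Thus $\partial_mI=0$, and after division by $I$,
\begin{equation}\label{F}
F=p_m+G,\qquad G\text{ of height less than }m .
\end{equation}
The partial derivatives $\partial_x,\partial_y$ commute with $Y$. Hence
$\partial_xG,\partial_yG\in\F_{m+2}$, and both vanish by~\eqref{min}.

\emph{The case $m\ge2$ is impossible.} We have
$$
YG-(m+2)kp\,G=(m+2)kp\,p_m-Yp_m .
$$
Apply $\partial_{m-1}$ and put $G_1=\partial_{m-1}G$, $\beta=\binom{m+2}2$.
By \eqref{Yp2}, \eqref{Ypm} and~\eqref{comm},
$$
YG_1-kp\,G_1=-\beta kp_1-e_m .
$$
If $G_1$ had height $i\ge2$, then $\partial_iG_1\in\F_{-i-1}$ would
contradict~\eqref{min}. So its height is at most one, and $U=\partial_1G_1$
satisfies
$$
YU+2kp\,U=-\beta k .
$$
Then $\partial_1U\in\F_{-5}$, whence $\partial_1U=0$ by~\eqref{min}. Thus
$U=U(w,p)$, and the coefficient of $q$ gives $U_w=0$. We are left with
$$
h\,U_p+k\,(p^2U_p+2pU+\beta)=0 .
$$
Independence of $h,k$ forces $U_p=0$ and $2pU+\beta=0$, which is absurd.

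\emph{The case $m=1$.} By~\eqref{Yp1}, the condition $p_1+G(w,p)\in\F_3$ is
$$
h'p+k'p^3+q\,[G_w-k(h+kp^2)]+(h+kp^2)G_p=3kp\,G .
$$
The coefficient of $q$ gives $G=H+Kp^2+g(p)$ with $H'=kh$, $K'=k^2$. The rest is
\begin{equation}\label{rest}
(h'+2Kh-3kH)\,p+(k'-kK)\,p^3+h\,g_p+k\,(p^2g_p-3pg)=0 .
\end{equation}
Taking two suitable values of $w$, we see that $g_p$ and $p^2g_p-3pg$ are linear
combinations of $p$ and $p^3$. The first fact gives $g=g_0+g_2p^2+g_4p^4$ and
the second $g_4=0$. Absorbing $g_0,g_2$ into $H,K$, we turn~\eqref{rest} into the
two remaining equations~\eqref{HK}. The same calculation with $g=0$ proves the
converse.
\end{proof}

\section{Results}\label{res}

So far we have not used the identities~\eqref{W}, which express the geometric
origin of equation~\eqref{G}. Together with~\eqref{HK} they determine the relation.

\begin{proposition}\label{nec}
If $k/h$ is not constant and~\eqref{HK} holds, then the relation reduces
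to~\eqref{new} as described in {\rm(iv)}.
\end{proposition}

\begin{proof}
By~\eqref{HK}, $\delta=K^2-k^2+1$ is constant and $h''=(k^2+4K^2)h-3kKH$.
The first identity~\eqref{W} gives
$$
2N=5kh-3KH+4\delta\,h/k,\qquad\text{whence}\quad 2N'=4kh'+4\delta\,(h/k)' .
$$
The second identity therefore forces $\delta=0$. Then
$$
4(N^2-h'^2-4h^2)=9\,[(kh+KH)^2-4k^2H^2],
$$
and the third identity gives $kh=(\pm2k-K)H$. Interchanging $\rho$ with $\sigma$
replaces $a,b,c$ with $b,a,-1/c$; it changes the signs of $k,H$ and preserves
$h,K$. So we may take the upper sign.

Put $t=k-K$. Then $k+K=1/t$ and $t'=-kt$, while $H'=(2k-K)H$. Consequently,
\begin{equation}\label{sol}
k=\frac{1+t^2}{2t},\quad K=\frac{1-t^2}{2t},\quad
H=\frac{H_0}{t(1+t^2)},\quad h=\frac{H_0(1+3t^2)}{t(1+t^2)^2},
\end{equation}
with a constant $H_0\ne0$. Moreover, $a^2/c=\frac12(N-h')=H/k$. Write the constant
in~\eqref{MC} as $h(\rho-\sigma)=\frac32LH_0$. By~\eqref{MC} and~\eqref{ab},
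$\rho'=-\frac32LH_0\,c/a^2$, that is, $d\rho/dt=\frac32L(1+t^2)$. Hence
$$
\rho=\rho_0+L\,\frac{3t+t^3}2,\qquad \sigma=\rho_0+L\,\frac{2t^3}{1+3t^2}.
$$

It remains to select the real forms. The quantity $k'/k^2$ is real, whether $w$
is real or imaginary, and it equals $K/k=(1-t^2)/(1+t^2)$. Thus $t^2$ is real.
Real $t$ gives $\epsilon=1$. Otherwise we replace $t,L$ with $\ii t,-\ii L$ and
get $\epsilon=-1$. In both cases $L$ and $\rho_0$ are real, because $\rho-\sigma$
and $\rho$ are.
\end{proof}

Propositions~\ref{lead}--\ref{nec} show that each of (i), (ii) implies (iv).

We now turn to the class~\eqref{new} itself. Equations~\eqref{MC} are solved by
$$
a=\frac2{t(1+\epsilon t^2)},\qquad b=\frac{1+3\epsilon t^2}{1+\epsilon t^2},
$$
and the Gauss equation is
\begin{equation}\label{Enn}
\epsilon\Bigl(\frac{t^2t_x}{1+\epsilon t^2}\Bigr)_x
-\Bigl(\frac{t_y}{t^2(1+\epsilon t^2)}\Bigr)_y
+\frac{1+3\epsilon t^2}{t(1+\epsilon t^2)^2}=0 .
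\end{equation}
The two signs are related by $t\to\ii t$, $x\to\ii x$, so from now on we write
all formulas for $\epsilon=1$. With $t=\tan z$, the equation reads
$$
(\tan z-z)_{xx}+(\cot z+z)_{yy}+(1+2\sin^2z)\cos^2z\,\cot z=0 .
$$
Only the last term distinguishes it from the equation of Weingarten's classical
surfaces $\rho-\sigma=\sin(\rho+\sigma)$, where that term is
$\csc2z$~\cite[Table~1]{BM2}. The evolute belonging to $\rho$ carries the metric
$$
d\rho^2+(\rho-\sigma)^2b^2\,dy^2=\tfrac94(1+t^2)^2(dt^2+t^2dy^2),
$$
which is that of Enneper's surface in polar coordinates.

The notation of Section~\ref{prel} applies with $t'=-\frac12(1+t^2)$ and $c=1/t^2$.
Formulas~\eqref{sol} hold with $H_0=2$ and satisfy~\eqref{HK}. The ratio
$h/k=4(1+3t^2)/(1+t^2)^3$ is not constant, so that~\eqref{BM} fails. We have
$X,Y=tD_x\pm t^{-1}D_y$. Denote
$$
P=Xt,\qquad Q=Yt,\qquad j=\frac2{1+t^2},\qquad \nu=\frac1t+tj .
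$$
Then $kp=-P/t$, $kq=-Q/t$ and $[X,Y]=(PX-QY)/t$. By~\eqref{pq},
equation~\eqref{Enn} is equivalent to the vanishing of
\begin{equation}\label{calG}
\mathcal G=YP+\frac{P^2}t-tjPQ+\nu=XQ+\frac{Q^2}t-tjPQ+\nu .
\end{equation}

\begin{proposition}\label{zcr}
For every $\lambda\ne0$, equation~\eqref{Enn} is the compatibility condition of
the system $X\Psi=A\Psi$, $Y\Psi=B\Psi$, where
$$
A=\begin{pmatrix}0&\lambda&\lambda P\\ jP&-tjP&-1/t\\ -j&\nu&0\end{pmatrix},
\qquad
B=\begin{pmatrix}0&Q&1\\ -j/\lambda&0&\nu\\ jQ/\lambda&-1/t&-tjQ\end{pmatrix}.
$$
The systems with parameters $\lambda,\tilde\lambda$ are not related by a local
gauge transformation of any order unless $\tilde\lambda^2=\lambda^2$.
\end{proposition}

In the original coordinates, $\Psi_x=(A+B)\Psi/(2t)$ and $\Psi_y=t(A-B)\Psi/2$.
Multiplication of $\Psi$ by $(1+t^2)^{1/3}$ makes the matrices traceless.

\begin{proof}
We have $j_t=-tj^2$, $\nu_t=-1/t^2-j(1-j)$, $t\nu=3-j$, and
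$$
[B,A]=\begin{pmatrix}
0&\nu-tjPQ+\lambda P/t&\lambda(tjPQ-\nu)-Q/t\\
(jQ/t-tj^2P)/\lambda-j\nu&j(t\nu-PQ)&j(1-j)P-jQ\\
j\nu/\lambda+tj^2Q-jP/t&jP-j(1-j)Q&j(PQ-t\nu)
\end{pmatrix}.
$$
Expressing $XQ$ and $YP$ from~\eqref{calG}, we find, entry by entry,
$$
XB-YA+[B,A]-\frac{PA-QB}t=\mathcal G\,C,\qquad
C=B_Q-A_P=\begin{pmatrix}0&1&-\lambda\\ -j&tj&0\\ j/\lambda&0&-tj\end{pmatrix}.
$$
This proves the first assertion.

Let an invertible local matrix $S$ satisfy $XS=\tilde AS-SA$ and
$YS=\tilde BS-SB$, the tilde referring to $\tilde\lambda$. If $p_i$ were the highest
of $p_0,p_1,\dots$ present in $S$, then $p_{i+1}$ would occur on only one side of the
first equation. The same holds for $q_i$ and the second equation. Hence
$S=S(x,y,t)$. Splitting with respect to $P,Q$, we get
$$
S_t=\tilde A_PS-SA_P=\tilde B_QS-SB_Q,\qquad
(t\partial_x+t^{-1}\partial_y)S=\tilde A_0S-SA_0,
$$
where $A_0=A|_{P=0}$. The first two equations give $\tilde CS=SC$. Applying
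$t\partial_x+t^{-1}\partial_y$ to this, we obtain
$[\tilde A_0,\tilde C]\,S=S\,[A_0,C]$. But
$$
[A_0,C]=\begin{pmatrix}
-2\lambda j&\lambda(\nu+tj)&1/t\\ -j/(\lambda t)&\lambda j&2j\\
-j(\nu+tj)&2t^2j^2&\lambda j\end{pmatrix},
$$
and the trace of its square is $6\lambda^2j^2$ plus terms free of $\lambda$.
Therefore $\tilde\lambda^2=\lambda^2$.
\end{proof}

\section{Relation to affine spheres}\label{tz}

Indefinite affine spheres are governed by the Tzitzeica equation
\begin{equation}\label{Tz}
(\ln M)_{\xi\eta}=M-M^{-2},
\end{equation}
which is the compatibility condition of the linear system~\cite{R-S}
\begin{equation}\label{Tzlin}
u_{\xi\eta}=Mu,\qquad Mu_{\xi\xi}=M_\xi u_\xi+\lambda u_\eta,\qquad
Mu_{\eta\eta}=M_\eta u_\eta+\lambda^{-1}u_\xi .
\end{equation}
The coordinates $\xi,\eta$ that connect it with the Enneper class come from
Proposition~\ref{reduce}. Since $p=-jP$, the function $F\in\F_3$ and its
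reflection are
$$
F=j\Bigl(\frac{1+P^2}t-XP\Bigr),\qquad \hat F=j\Bigl(\frac{1+Q^2}t-YQ\Bigr).
$$
Hence the forms
\begin{equation}\label{recip}
d\xi=\tfrac12F^{1/3}\Bigl(\frac{dx}t+t\,dy\Bigr),\qquad
d\eta=\tfrac12\hat F^{1/3}\Bigl(\frac{dx}t-t\,dy\Bigr)
\end{equation}
are closed on solutions of~\eqref{Enn}.

\begin{proposition}\label{toTz}
Let $t(x,y)$ solve~\eqref{Enn}, with $F\hat F(PQ-1)\ne0$. Then
$$
M=j\,(PQ-1)\,(F\hat F)^{-1/3}
$$
solves~\eqref{Tz} in the coordinates~\eqref{recip}, and $u=t\e^{\ii y}$
solves~\eqref{Tzlin} with $\lambda=\ii$.
\end{proposition}

\begin{proof}
We have $\partial_\xi=F^{-1/3}X$, $\partial_\eta=\hat F^{-1/3}Y$ and
$\partial_\eta\partial_\xi=(F\hat F)^{-1/3}(YX+PX/t)$. Further,
$Xu=(P+\ii)\e^{\ii y}$ and $Yu=(Q-\ii)\e^{\ii y}$. By~\eqref{calG},
$$
(YX+PX/t)\,u=\Bigl(YP+\frac{1+P^2}t\Bigr)\e^{\ii y}=j(PQ-1)\,u .
$$
Thus $u_{\xi\eta}=Mu$, and likewise $v_{\xi\eta}=Mv$ for $v=t\e^{-\ii y}$.
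Let $\Lambda=1+uv=2/j$. The equalities $Xu\,Yv+Yu\,Xv=2(PQ-1)$ and
$Xv\,X^2u-Xu\,X^2v=2\ii F/j$, together with the reflection of the latter, give
$$
\Lambda M=u_\xi v_\eta+u_\eta v_\xi,\qquad
v_\xi u_{\xi\xi}-u_\xi v_{\xi\xi}=\ii\Lambda,\qquad
v_\eta u_{\eta\eta}-u_\eta v_{\eta\eta}=-\ii\Lambda .
$$
Differentiation of the first one yields
$\Lambda M_\xi=u_{\xi\xi}v_\eta+u_\eta v_{\xi\xi}$. Therefore
$$
\Lambda(Mu_{\xi\xi}-M_\xi u_\xi)=u_\eta(v_\xi u_{\xi\xi}-u_\xi v_{\xi\xi})
=\ii\Lambda u_\eta,
$$
and in the same way $Mu_{\eta\eta}-M_\eta u_\eta=-\ii u_\xi$. This is~\eqref{Tzlin}.
Finally, $(u_{\xi\xi})_\eta=(u_{\xi\eta})_\xi$ reduces to~\eqref{Tz} multiplied by
$u_\xi\ne0$.
\end{proof}

The construction can be reversed. Let $M$ be a real solution of~\eqref{Tz} and let
$u$ solve~\eqref{Tzlin} with $\lambda=\ii$, so that $\bar u$ solves it with
$\lambda=-\ii$. Since $(u_\xi/M)_\xi=\ii u_\eta/M^2$ and
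$(u_\eta/M)_\eta=-\ii u_\xi/M^2$, both derivatives of
$$
\Gamma=\frac{u_\xi\bar u_\eta+u_\eta\bar u_\xi}M-u\bar u
$$
vanish. The values of $u,u_\xi,u_\eta$ at one point are arbitrary, so we can
arrange that $\Gamma=1$.

\begin{proposition}
Assume that $\Gamma=1$ and write $u=t\e^{\ii y}$ with $t,y$ real. Then the form
$dx=t^2(y_\xi\,d\xi-y_\eta\,d\eta)$ is closed, and $t(x,y)$ solves~\eqref{Enn}
wherever $ty_\xi y_\eta\ne0$.
\end{proposition}

\begin{proof}
The equation $u_{\xi\eta}=Mu$ splits into
$$
t_{\xi\eta}=t(M+y_\xi y_\eta),\qquad ty_{\xi\eta}+t_\xi y_\eta+t_\eta y_\xi=0 .
$$
The second equation says that $dx$ is closed. In the coordinates $x,y$ we have
$\partial_\xi=ty_\xi X$ and $\partial_\eta=-ty_\eta Y$. Hence
$t_{\xi\eta}=(ty_\xi P)_\eta=-t^2y_\xi y_\eta\,(YP+P^2/t)$, while $\Gamma=1$ means
$M=-t^2y_\xi y_\eta\,j(PQ-1)$. The first equation thus becomes $\mathcal G=0$.
\end{proof}

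\begin{example}
For $M=1$ and $\lambda=\ii$, system~\eqref{Tzlin} has the solutions
$u_r=\exp(\kappa_r\xi+\eta/\kappa_r)$, where $\kappa_1=\e^{\ii\pi/6}$,
$\kappa_2=\e^{5\ii\pi/6}$, $\kappa_3=-\ii$. For $u=\sum c_ru_r$ one finds
$\Gamma=-6\operatorname{Re}(c_1\bar c_2)-3|c_3|^2$. Therefore
$$
t\e^{\ii y}=\sqrt{\tfrac23+2s^2}\;\e^{\ii(\xi-\eta)/2}
\sinh\tfrac{\sqrt3}2(\xi+\eta)+s\,\e^{-\ii(\xi-\eta)},\qquad s\in\mathbb R,
$$
determines a one-parameter family of solutions of~\eqref{Enn}. For $s=0$ we get
$y=\frac12(\xi-\eta)$ and $dx=\frac12t^2\,d(\xi+\eta)$, so that $t$ depends on $x$
alone.
\end{example}

\section{Local hierarchies}\label{hier}

It remains to prove that (iv) implies (iii). A reciprocal transformation need
not keep symmetries local, but it does carry over conservation laws that are
free of the independent variables. We therefore need a passage from
conservation laws to symmetries. For the constant astigmatism equation, such a
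passage is provided by the Hamiltonian structure of~\cite{P-Z}. The following one
works for every Weingarten relation.

\begin{proposition}\label{noether}
Let $\varrho\,dx+\varsigma\,dy$ be a conservation law of~\eqref{G} with no explicit
dependence on $x,y$. Assume that $\varrho$ is of order $m+1$, is free of $q_m$, and
satisfies $\partial_m^2\varrho\ne0$. Then the generating function is of order $2m+1$,
and~\eqref{G} has a local symmetry of order $2m+3$.
\end{proposition}

\begin{proof}
Express $\varrho,\varsigma$ through $w,w_y$ and their $x$-derivatives. Integration
by parts gives
$$
\psi=\frac1c\sum_{i=0}^m(-D_x)^i\frac{\partial\varrho}{\partial(D_x^iw_y)},
$$
and $\psi E$ is a total divergence identically. By~\eqref{top}, the derivative of
$\psi$ with respect to $D_x^{2m}w_y$ is a nonzero multiple of $\partial_m^2\varrho$.
So $\psi$ is of order $2m+1$.

Let $T$ be the Hessian of $\psi$ with respect to the metric $\mathrm{III}$, plus
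$\psi\,\mathrm{III}$. Its components are
\begin{gather*}
T_{11}=\psi_{xx}-\frac{a_x}a\psi_x+\frac{aa_y}{b^2}\psi_y+a^2\psi,\qquad
T_{12}=\psi_{xy}-\frac{a_y}a\psi_x-\frac{b_x}b\psi_y,\\
T_{22}=\psi_{yy}+\frac{bb_x}{a^2}\psi_x-\frac{b_y}b\psi_y+b^2\psi .
\end{gather*}
By~\eqref{ab}, $cT_{22}-T_{11}/c=\ell^*\psi$ and
$$
\frac ba(T_{11}\,dx+T_{12}\,dy)=d\Bigl(\frac ba\psi_x\Bigr)
+\Theta_1\,dx+\Theta_2\,dy,
$$
where $\Theta_1=h\psi+w_x\psi_x/c+cw_y\psi_y$ and $\Theta_2=(w_x\psi_y+w_y\psi_x)/c$.

We claim that this form has a local potential. For arbitrary $w(x,y)$,
$$
D_y\Theta_1-D_x\Theta_2=E\,\psi_y+w_y\,\ell^*\psi .
$$
Let $\ell_\psi$ be the linearization of $\psi$. Then $\psi_y=\ell_\psi w_y$, because
$\psi$ does not contain $y$ explicitly. Also $\ell^*\psi=-\ell_\psi^*E$, because
the Euler operator annihilates $\psi E$. So the right-hand side equals
$E\,\ell_\psi w_y-w_y\,\ell_\psi^*E$. By Green's formula, it is the divergence of a
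current linear in $E$ and its total derivatives. Subtracting this current from
$\Theta_1\,dx+\Theta_2\,dy$, we obtain an identically closed form. It has a local
potential by exactness of the variational complex~\cite[\S5.4]{Olv}. The
subtracted current vanishes on solutions, and the claim follows.

The same argument applies with $x,a$ and $y,b$ interchanged. Hence there are local
functions $V^1,V^2$ such that, on solutions,
$$
dV^1=\frac ba(T_{11}\,dx+T_{12}\,dy),\qquad
dV^2=-\frac ab(T_{12}\,dx+T_{22}\,dy).
$$
Consider the Lie derivative of $\mathrm{III}$ along $V=V^1\partial_x+V^2\partial_y$.
Its mixed component $a^2V^1_y+b^2V^2_x$ is zero. Using~\eqref{ab} and
$T_{11}/c=cT_{22}$, we obtain
$$
\mathcal L_V\mathrm{III}=\varphi\,(2aa'\,dx^2+2bb'\,dy^2),\qquad
\varphi=V^1w_x+V^2w_y+T_{11}/c .
$$
Thus the variation $\delta w=\varphi$ changes $\mathrm{III}$ by an infinitesimal
diffeomorphism, which preserves the property of having curvature~$1$. So
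$\ell\varphi=0$ on every solution, and hence on the equation, since by the
Cauchy--Kovalevskaya theorem each of its finite jets is attained by a solution.
The differentials $dV^i$ are of order at most $2m+3$, so the $V^i$ are of order at
most $2m+2$. Therefore $\varphi$ has the order of $\psi_{xx}$, which is $2m+3$.
\end{proof}

Next we need a counterpart of Proposition~\ref{toTz} for the family~\eqref{BM}.
The target is the sine-Gordon equation in the form
\begin{equation}\label{sG}
\phi_{\xi\eta}=m_+\e^{\ii\phi}+m_-\e^{-\ii\phi},
\end{equation}
where the complex constants $m_\pm$ may vanish. We look for
$d\xi=f\omega_+$, $d\eta=\hat f\omega_-$, with $f\in\F_1$ and $\hat f$ its
reflection.

If $k=0$, we take $f=1$. Then $w_{\xi\eta}=h$ and $h''=-4h$ by~\eqref{W}, so that
$\phi=2w$ satisfies~\eqref{sG}.

Otherwise $h=\kappa k$ with a constant $\kappa\ne0$. Put $p=\sqrt\kappa\tan\alpha$,
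$q=\sqrt\kappa\tan\beta$. By~\eqref{pq}, $Y\alpha=X\beta=\sqrt\kappa\,k$. Hence
$f=\sqrt\kappa/\cos\alpha$ lies in $\F_1$, and
\begin{equation}\label{BZ}
w_\xi=\sin\alpha,\qquad w_\eta=\sin\beta,\qquad
\alpha_\eta=k\cos\beta,\qquad \beta_\xi=k\cos\alpha .
\end{equation}
By~\eqref{W}, $N-\kappa k^2$ is constant, and so $k''=2k^3-\mu k$ for a
constant~$\mu$. We have arrived at the equation
$w_{\xi\eta}=k(w)(1-w_\xi^2)^{1/2}(1-w_\eta^2)^{1/2}$, whose substitution into the
sine-Gordon equation is known~\cite{B-Z,Z-So,M-So}. We repeat it in a form that
covers the degenerate cases.

The function $W=2k'-2k^2+\mu$ satisfies $W'=-2kW$, so it is a constant multiple of
$1/c$. Choose $\Pi(w)$ with $\Pi'^2=W$; then $\Pi''=-k\Pi'$. For
$\phi=\alpha+\beta+\Pi$, equations~\eqref{BZ} give
$$
\phi_{\xi\eta}=(k'-k^2)\sin(\alpha+\beta)+k\Pi'\cos(\alpha+\beta).
$$
Since $(k'-k^2)'=-k\Pi'^2$ and $(k\Pi')'=(k'-k^2)\Pi'$, the products
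$(k'-k^2\pm\ii k\Pi')\,\e^{\mp\ii\Pi}$ are constant. This is~\eqref{sG}.

Finally, we recall a known fact. Let $\phi_i=\partial_\xi^i\phi$ have weight $i$,
where $\phi=\ln M$ in the case of~\eqref{Tz}. \emph{The sine-Gordon equation for
every $n\ge1$, and the Tzitzeica equation for $2n-1\equiv\pm1\pmod 6$, have a
conserved density that is a homogeneous polynomial of weight $2n$ in
$\phi_1,\phi_2,\dots$, with generating function $\phi_{2n-1}+{}$nonlinear
terms}; see~\cite{D-B,F-G} for the former and~\cite{Z-Sh,Mik,Fox} for the latter.
Integration by parts removes the monomials linear in their highest derivative.
Up to a constant factor, the conservation law then takes the form
\begin{equation}\label{CL}
\bigl(\phi_n^2+R_n(\phi_1,\dots,\phi_{n-1})\bigr)\,d\xi
+S_n(\phi,\phi_1,\dots,\phi_{n-1})\,d\eta .
\end{equation}
The sine-Gordon densities serve for all values of $m_\pm$ in~\eqref{sG}, because the
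terms with $\e^{\ii\phi}$ and those with $\e^{-\ii\phi}$ balance separately.

\begin{proof}[Proof of Proposition~\ref{main}]
Obviously (iii) implies (i) and (ii), and we have seen that each of these
implies~(iv). Assume (iv). Let $s=0$ if $k=0$, let $s=1$ for the rest of the
family~\eqref{BM}, and let $s=2$ for the Enneper class. In each case we have
found local functions $f,\hat f,\phi$ of order at most $s$ and free of $x,y$, such that
$\phi$ satisfies~\eqref{sG}, or $\e^\phi$ satisfies~\eqref{Tz}, with
$\partial_\xi=X/f$ and $\partial_\eta=Y/\hat f$. Moreover,
$\phi_w=2$, $\phi_p=\cos^2\alpha/\sqrt\kappa$ and $\partial_1\phi=-1/(3F)$,
respectively. As $X$ does not raise the order of $q_i$, induction gives
$$
\phi_i=\gamma_i\,p_{i+s-1}+\text{lower order terms},\qquad i\ge1,
$$
with $\gamma_i\ne0$ of order at most $s$. Substitution into~\eqref{CL} yields a
conservation law of~\eqref{G}, free of $x,y$, with the density
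$$
\varrho=\tfrac12c^{1/2}\bigl[f\,(\phi_n^2+R_n)+\hat f\,S_n\bigr].
$$
For $m=n+s-1$, this density is of order $m+1$, is free of $q_m$, and satisfies
$\partial_m^2\varrho=c^{1/2}f\gamma_n^2\ne0$. Since $n$ can be arbitrarily large,
Proposition~\ref{noether} gives (iii).
\end{proof}

For $s=1,2$, Proposition~\ref{noether} applies also to the conservation law $d\xi$
itself and produces a symmetry of order $3$ and $5$, respectively. Altogether,
every member of the family~\eqref{BM}, the constant astigmatism equation included,
has local symmetries of all the orders $3,5,7,\dots$, while the Enneper class has
them in the orders $5,7,11,13,\dots$.

\section{Conclusions and discussion}

For analytic Weingarten relations, a single higher symmetry already implies an
infinite local hierarchy, and this happens in exactly two situations. The
Baran--Marvan family has a first-order conservation law along each characteristic
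and maps to the sine-Gordon equation or one of its degenerations. The Enneper
class has a second-order one and maps to the Tzitzeica equation. For all other
relations, every local symmetry is of order at most one, and no generating function
of a conservation law depends on derivatives. The outcome parallels the
Zhiber--Shabat classification~\cite{Z-Sh} of the equations $\phi_{\xi\eta}=g(\phi)$.

There is no conflict with~\cite{BM2}, since the representation in
Proposition~\ref{zcr} lies outside the class searched there. Every relation on our
list admits a spectral parameter. We have not proved the converse: a relation
with a nonremovable parameter but without local higher symmetries is not excluded
by our argument. Nor have we written down recursion operators for the hierarchies,
which were obtained from conservation laws instead.

\end{document}
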